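\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar{\varepsilon}}
\newcommand{\Om}{\Omega}
\newcommand{\dO}{\partial\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hone}{\mathcal{H}^1}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\mt}{\widetilde{\boldsymbol{m}}}
\newcommand{\mpr}{\boldsymbol{m}_{\perp}}
\newcommand{\mpa}{m_{\|}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
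\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tV}{\tilde{\mathcal{V}}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Thin-film limits via increments]{A short proof of the thin-film
limits for ferromagnets with perpendicular anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Fratta, Muratov and Slastikov showed that the energy of a bounded
ultrathin ferromagnetic film with perpendicular anisotropy and
interfacial Dzyaloshinskii--Moriya interaction has four different
$\Gamma$-limits, according to the strength of the stray field. We give
a short, self-contained proof of all four results under the original
hypotheses. The stray field energy is written in terms of the $L^2$
norms of the increments of the magnetization. One elementary estimate
for these norms yields the three local limits. In the fourth regime,
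the unit length constraint makes the divergent energy of the edge
cancel exactly, and the nonlocal limit follows from Fatou's lemma.

\medskip
\noindent{\scriptsize{\sc Mathematics Subject Classification.} 49J45,
82D40, 46E35.}

\noindent{\scriptsize{\sc Key words.} Micromagnetics, thin films, stray
field, edge effects, $\Gamma$-convergence.}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and motivation}

Ferromagnetic layers a few atoms thick can host magnetic skyrmions,
localized spin textures of nonzero degree that are candidates for
storing information \cite{NT,FRC}. In a device the layer is bounded,
and the fate of a skyrmion depends on what happens at the edge
\cite{RT}. If the magnetization is free there, the skyrmion can slide
out of the sample. If it is pinned, the degree is well defined and
skyrmions can be found by minimizing the energy \cite{MMSS}. It
therefore matters which boundary condition the stray field selects.

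Rigorous thin-film limits go back to Gioia and James \cite{GJ}, in
whose regime the edge plays no role. Carbou \cite{Ca} and Kohn and
Slastikov \cite{KS} found that in larger soft films the stray field
produces a boundary penalty. For perpendicular anisotropy, Kn\"upfer,
Muratov and Nolte \cite{KMN} derived a two-dimensional nonlocal energy
in the periodic setting, and Muratov \cite{Mu} studied the contribution
of the edge in a related scalar model. Bounded films with perpendicular
anisotropy were treated by Di Fratta, Muratov and Slastikov \cite{DMS}.
They cut the magnetization off in a layer of width $\eps$ and found
four limits as $\eps\to0$: a free boundary, a boundary penalty, a
clamped boundary, and a clamped boundary together with a nonlocal
interaction. These are Theorems \ref{t:1}--\ref{t:4} below.

The proof in \cite{DMS}, the only one we know of, works with the
Coulomb energy of the magnetic charges. It separates the charges of the
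bulk from those of the layer and estimates their interactions one by
one, down to the terms of order one. This calls for pointwise
asymptotics of the potential of the layer, a weighted trace estimate, a
series of convolution inequalities, and an interpolation inequality
with a logarithmic boundary correction.

Here we prove the same four theorems without splitting the charges. We
write the stray field energy as an integral over $h\in\R^2$ of the
squared $L^2$ norms of increments $\vv(\cdot+h)-\vv$, where $\vv$ is
the cut-off magnetization, and we make two observations. First, for
$\eps\ll|h|\ll1$ the main contribution to such a norm comes from the
points that the translation carries across the edge. They fill a strip
of width $|h\cdot\n|$, with $\n$ the normal. Integration in $h$ gives
the logarithmic boundary term and settles the first three regimes.
Second, for unit vectors $\boldsymbol p,\boldsymbol q$ and real $a,b$,
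\begin{equation}\label{e:alg}
 |a\boldsymbol p-b\boldsymbol q|^2=(a-b)^2+ab\,|\boldsymbol p-\boldsymbol q|^2 .
\end{equation}
By this identity, subtracting the energy of the uniform state leaves a
nonnegative integrand minus one that has an integrable majorant
independent of $\eps$. The fourth regime thus needs only Fatou's lemma,
and no expansion to order one for general configurations.

Both observations have antecedents. That the squared $H^{1/2}$ norm of
a mollified jump diverges logarithmically, with a coefficient carried
by the jump set, was shown by Figalli and Jerison \cite{FJ}, Hern\'andez
\cite{He} and Poliakovsky \cite{Po}. Their results give the leading
order for a fixed function, whereas we need a remainder that is uniform
in the magnetization. The link between translations of a set and its
perimeter is classical (see \cite{Ga}), and was applied to nonlocal
perimeters by Kn\"upfer and Shi \cite{KSh}. Our use of \eqref{e:alg} is
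a nonlocal form of the decoupling of Lassoued and Mironescu \cite{LM},
and is closely related to the ground state representation of Frank,
Lieb and Seiringer \cite{FLS}. The recovery sequences and the routine
treatment of the local terms are those of \cite{DMS}. No result from
these papers is used in the proofs.

\subsection{Outline}
Section \ref{s:model} recalls the model, and section \ref{s:setup}
contains the definitions and the four theorems. The lemmas are proved
in section \ref{s:lemmas} and applied to the stray field energy in
section \ref{s:stray}. Section \ref{s:gamma} deduces the theorems.

\section{The micromagnetic model}\label{s:model}

We briefly describe the model of \cite[Section 2]{DMS}. Consider a film
of thickness $\delta$ and lateral size $\Lambda$, both measured in
exchange lengths. After rescaling by $\Lambda$, it occupies a fixed
planar domain $\Om$ surrounded by a layer of width
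$\eps=\delta/\Lambda$. The direction of the magnetization is a unit
vector $\m=(\mpr,\mpa)\in\R^2\times\R$, where $\mpr$ lies in the plane
of the film and $\mpa$ is the component along the easy axis $\ee_3$.
Its magnitude is a prescribed function $\eta_\eps$, which drops from
$1$ to $0$ across the layer. Without this cutoff the two-dimensional
stray field energy would be infinite.

The energy consists of the exchange, Dzyaloshinskii--Moriya, stray
field, anisotropy and Zeeman terms. The strength of the stray field is
measured by
\[
 \gamma_\eps=\frac{\Lambda\delta\,|\ln\eps|}{2\pi},
\]
and the four regimes are $\gamma_\eps\ll1$, $\gamma_\eps\sim1$,
$1\ll\gamma_\eps\ll|\ln\eps|$ and $\gamma_\eps\sim|\ln\eps|$. The
anisotropy and Zeeman terms add up to
$\int(\alpha\eta_\eps^2|\mpr|^2-2\beta\eta_\eps\mpa)\dd x$ with fixed
$\alpha,\beta\in\R$. This quantity is uniformly bounded and passes to
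the limit under $L^2$ convergence. It can be added to each theorem
below, and, as in \cite{DMS}, we leave it out.

\section{Mathematical setup and statement of the main results}\label{s:setup}

\subsection{Film geometry}
Let $\Om\subset\R^2$ be a bounded, simply connected domain of class
$C^2$, so that $\dO$ is a single closed curve. Denote its outer normal
by $\n$, its curvature by $\kappa$, and the signed distance to it,
negative in $\Om$, by $d$. By the tubular neighborhood theorem
\cite[Section 14.6]{GT} we can fix $\beps\in(0,\frac12)$ such that $d$
is $C^2$ near $\{|d|\le2\beps\}$, and such that $x=\sigma+t\n(\sigma)$,
with $\sigma\in\dO$ and $|t|\le2\beps$, are $C^1$ coordinates on this
set. In these \emph{normal coordinates},
\[
 d(x)=t,\qquad \nabla d(x)=\n(\sigma),\qquad
 \dd x=(1+t\kappa(\sigma))\dd\Hone(\sigma)\dd t,\qquad
 |t\kappa(\sigma)|\le\tfrac12 .
\]
In particular, $\{|d|<t\}$ has area at most $4t\,\Hone(\dO)$ for
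$t\le2\beps$.

Let $\eta:\R\to[0,1]$ be Lipschitz and non-increasing, equal to $1$ on
$(-\infty,0]$ and to $0$ on $[1,\infty)$. (In \cite{DMS} it is also
assumed to be $C^1$ on $(-\infty,1]$, which we do not need.) For
$0<\eps<\beps$ put
\[
 \eta_\eps:=\eta(d/\eps),\qquad \Om_\eps:=\{d<\eps\}.
\]

\subsection{The micromagnetic energy}
The admissible classes are
\begin{align*}
 H_\eps&:=\{\m\in L^2(\R^2;\R^3):\ \m\in H^1_{\rm loc}(\Om_\eps;\Sp^2),\
   \eta_\eps\nabla\m\in L^2(\Om_\eps),\ \m=0\text{ outside }\Om_\eps\},\\
 H_0&:=\{\m\in L^2(\R^2;\R^3):\ \m\in H^1(\Om;\Sp^2),\
   \m=0\text{ outside }\Om\},\\
 H_0^\pm&:=\{\m\in H_0:\ \m\equiv\ee_3\text{ on }\dO\ \text{ or }\
   \m\equiv-\ee_3\text{ on }\dO\}.
\end{align*}
Values on $\dO$ are always traces from $\Om$. Fix $\lambda\in\R$. The
local part of the energy of $\m\in H_\eps$ is
\[
 \cE_\eps(\m):=\int_{\Om_\eps}\eta_\eps^2\Big(|\nabla\m|^2
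  +\lambda\big(\mpa\dv\mpr-\mpr\cdot\nabla\mpa\big)\Big)\dd x .
\]
For $\m\in H_0$ we define $\cE_0(\m)$ by the same formula, with $\Om$
in place of $\Om_\eps$ and $1$ in place of $\eta_\eps$. For compactly
supported $\boldsymbol u\in H^1(\R^2;\R^2)$ and $u\in H^1(\R^2)$ let
\[
 \cV(\boldsymbol u):=\int_{\R^2}\!\int_{\R^2}
 \frac{\dv\boldsymbol u(x)\dv\boldsymbol u(y)}{|x-y|}\dd x\dd y,\qquad
 \tV(u):=\int_{\R^2}\!\int_{\R^2}
 \frac{\nabla u(x)\cdot\nabla u(y)}{|x-y|}\dd x\dd y .
\]
These integrals converge absolutely. The full energy is
\begin{equation}\label{e:G}
 \cG_\eps(\m):=\cE_\eps(\m)+\frac{\gamma_\eps}{2|\ln\eps|}
 \Big(\cV(\eta_\eps\mpr)-\tV(\eta_\eps\mpa)\Big),\qquad \m\in H_\eps,
\end{equation}
and $\cG_\eps:=+\infty$ on the rest of $L^2(\R^2;\R^3)$. We check in
section \ref{s:lemmas} that $\eta_\eps\m\in H^1(\R^2;\R^3)$.

\subsection{Main results}
The limits involve the boundary energy
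\[
 \cB(\m):=\int_{\dO}\big((\mpr\cdot\n)^2-\mpa^2\big)\dd\Hone
\]
and, for $\m\in H_0^\pm$, the nonlocal energy
\begin{equation}\label{e:S0}
 \cS_0(\m):=\int_\Om\!\int_\Om
 \frac{\dv\mpr(x)\dv\mpr(y)-\nabla\mpa(x)\cdot\nabla\mpa(y)}{|x-y|}\dd x\dd y
 +2\int_\Om\bb\cdot\nabla\mpa\dd x,
\end{equation}
where
\[
 \bb(x):=\int_{\dO}\frac{\mpa(\sigma)\n(\sigma)}{|x-\sigma|}\dd\Hone(\sigma),
 \qquad x\in\Om .
\]
The proof of Proposition \ref{p:2} shows that $\bb\in L^2(\Om;\R^2)$.
We also set $D_\eps:=\tV(\eta_\eps)$.

Let $X$ be $H_0$ or $H_0^\pm$, and let $\cF_0:X\to\R$ be extended by
$+\infty$ to $L^2(\R^2;\R^3)$. We say that \emph{$\cF_\eps$ converges
to $\cF_0$ with domain $X$} if the following hold along every sequence
$\eps\to0$.
\begin{enumerate}[i.]
\item \emph{Compactness.} If $\limsup\cF_\eps(\m^\eps)<+\infty$, then a
 subsequence of $\m^\eps$ converges to some $\m\in X$, strongly in
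 $L^2(\R^2;\R^3)$ and weakly in $H^1(\Om;\R^3)$.
\item \emph{Lower bound.} If $\m^\eps\to\m$ in $L^2(\R^2;\R^3)$, then
 $\liminf\cF_\eps(\m^\eps)\ge\cF_0(\m)$.
\item \emph{Recovery.} For each $\m\in X$ there are $\m^\eps\in H_\eps$
 with $\m^\eps\to\m$ in $L^2(\R^2;\R^3)$ and
 $\cF_\eps(\m^\eps)\to\cF_0(\m)$.
\end{enumerate}
In this terminology, Theorems 1--4 of \cite{DMS} read as follows.

\begin{theorem}[Free boundary]\label{t:1}
If $\gamma_\eps\to0$, then $\cG_\eps$ converges to $\cE_0$ with domain
$H_0$.
\end{theorem}

\begin{theorem}[Boundary penalty]\label{t:2}
If $\gamma_\eps\to\gamma\in(0,\infty)$, then $\cG_\eps$ converges to
$\cE_0+\gamma\cB$ with domain $H_0$.
\end{theorem}

\begin{theorem}[Clamped boundary, local energy]\label{t:3}
If $\gamma_\eps\to+\infty$ and $\gamma_\eps/|\ln\eps|\to0$, then
$\cG_\eps+\gamma_\eps\Hone(\dO)$ converges to $\cE_0$ with domain
$H_0^\pm$.
\end{theorem}

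\begin{theorem}[Clamped boundary, nonlocal energy]\label{t:4}
If $\gamma_\eps=\nu|\ln\eps|$ with $\nu>0$, then
$\cG_\eps+\frac\nu2D_\eps$ converges to $\cE_0+\frac\nu2\cS_0$ with
domain $H_0^\pm$.
\end{theorem}

\section{Auxiliary lemmas}\label{s:lemmas}

Unless they bound a given sequence, the constants $C$ and those implied
by $O(\cdot)$ depend only on $\Om$, $\eta$, $\lambda$ and $\nu$. We
write $\|\cdot\|$ for the norm of $L^2(\R^2)$, and
\[
 \Delta_hf:=f(\cdot+h)-f,\qquad \omega:=\frac h{|h|},\qquad
 N=N_\eps(\m):=1+\int_{\Om_\eps}\eta_\eps^2|\nabla\m|^2\dd x .
\]
Recall that $\|\Delta_hf\|\le|h|\,\|\nabla f\|$ for $f\in H^1(\R^2)$.

We apply this inequality to two functions built from $\m\in H_\eps$.
The first is $\eta_\eps\m$. For $\theta>0$ the function
$(\eta_\eps-\theta)_+\m$ has compact support in $\Om_\eps$, and its
gradient is bounded by $\eta_\eps|\nabla\m|+|\nabla\eta_\eps|$. Letting
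$\theta\to0$ and using $\|\nabla\eta_\eps\|^2\le C/\eps$, we get
$\eta_\eps\m\in H^1(\R^2;\R^3)$ and $\|\nabla(\eta_\eps\m)\|^2\le
CN/\eps$. Since $\|\eta_\eps\m\|\le C$, it follows that
\begin{equation}\label{e:crude}
 \|\Delta_h(\eta_\eps\m)\|^2\le C\min\{N|h|^2/\eps,\,1\}.
\end{equation}
The second is the extension $\mt$ of $\m|_\Om$ by reflection. We set
$\mt:=\m$ in $\Om$,
\[
 \mt(\sigma+t\n):=\min\{1,\,2-t/\beps\}\,\m(\sigma-t\n)
 \qquad\text{for }0<t<2\beps,
\]
and $\mt:=0$ elsewhere. Then $\mt\in H^1(\R^2;\R^3)$, $|\mt|\le1$,
$|\mt|=1$ in $\Om_{\beps}$, and
\begin{equation}\label{e:refl}
 \|\Delta_h\mt\|^2\le CN|h|^2 .
\end{equation}

Our starting point is the classical passage from charges to dipoles.

\begin{lemma}\label{l:rep}
If $\vv=(\vv_\perp,v_\|)\in H^1(\R^2;\R^3)$ has compact support, then
\begin{equation}\label{e:rep}
 \cV(\vv_\perp)-\tV(v_\|)=\int_{\R^2}
 \frac{3\|\omega\cdot\Delta_h\vv_\perp\|^2-\|\Delta_h\vv\|^2}{2|h|^3}\dd h .
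\end{equation}
In particular, $D_\eps=\int_{\R^2}\|\Delta_h\eta_\eps\|^2/(2|h|^3)\dd h$.
\end{lemma}

\begin{proof}
Let $f,g\in H^1(\R^2)$ have compact support. The function
$c(h):=\int f(x+h)g(x)\dd x$ is $C^2$ with compact support, and
$\partial_i\partial_jc(h)=-\int\partial_if(x+h)\,\partial_jg(x)\dd x$.
Hence
\[
 F(h):=\int_{\R^2}\Delta_hf\,\Delta_hg\dd x=2c(0)-c(h)-c(-h)
\]
is $C^2$, is constant for large $|h|$, and satisfies $F=O(|h|^2)$ and
$\nabla F=O(|h|)$ near $0$. We may therefore integrate by parts twice,
with no contribution from $0$ or from infinity:
\[
 \int_{\R^2}\!\int_{\R^2}\frac{\partial_if(x)\,\partial_jg(y)}{|x-y|}\dd x\dd y
 =\int_{\R^2}\frac{\partial_i\partial_jF(h)}{2|h|}\dd h
 =\int_{\R^2}\frac{3\omega_i\omega_j-\delta_{ij}}{2|h|^3}\,F(h)\dd h .
\]
Taking $f=v_i$, $g=v_j$ and summing over $i,j\in\{1,2\}$ gives
$\cV(\vv_\perp)$, with numerator
$3\|\omega\cdot\Delta_h\vv_\perp\|^2-\|\Delta_h\vv_\perp\|^2$. Taking
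$f=g=v_\|$ and summing over $i=j$ gives $\tV(v_\|)$, with numerator
$(3-2)\|\Delta_hv_\|\|^2$. Subtract.
\end{proof}

The next lemma computes the increments on scales between $\eps$ and $1$.

\begin{lemma}\label{l:edge}
Let $\m\in H_\eps$ and $u=\boldsymbol a\cdot\m$ with a constant
$\boldsymbol a\in\Sp^2$. Then, for $|h|\le\beps$,
\[
 \Big|\,\|\Delta_h(\eta_\eps u)\|^2-\int_{\dO}u^2\,|h\cdot\n|\dd\Hone\Big|
 \le CN\big(|h|^{3/2}+\eps\big).
\]
\end{lemma}

\begin{proof}
The functions $\eta_\eps u$ and $\chi_\Om u$ are bounded by $1$ and
agree outside a set of area $O(\eps)$. With
$A_h:=\{x\in\Om:x+h\notin\Om\}$, we thus have
\[
 \|\Delta_h(\eta_\eps u)\|^2
 =\int_{\Om\cap(\Om-h)}|\Delta_hu|^2\dd x
  +\int_{A_h}u^2\dd x+\int_{A_{-h}}u^2\dd x+O(\eps).
\]
The first integral is at most $CN|h|^2$ by \eqref{e:refl}.

Every point of $A_h$ has the form $x=\sigma-t\n(\sigma)$ with
$0<t\le|h|$. For points of this form, Taylor's formula gives
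$d(x+h)=-t+h\cdot\n(\sigma)+O(|h|^2)$. So $A_h$ coincides with the
strip $\{0<t<h\cdot\n(\sigma)\}$ up to a set of area $O(|h|^2)$. The
Jacobian there is $1+O(|h|)$, and hence
\[
 \int_{A_h}u^2\dd x=\int_{\dO}\int_0^{(h\cdot\n)_+}
 u^2(\sigma-t\n)\dd t\dd\Hone(\sigma)+O(|h|^2).
\]
For a.e.\ $\sigma$ we have
$|u^2(\sigma-t\n)-u^2(\sigma)|\le2\int_0^{|h|}|\nabla u|(\sigma-s\n)\dd s$.
By the Cauchy--Schwarz inequality, replacing $u^2(\sigma-t\n)$ with
$u^2(\sigma)$ costs at most
\[
 C|h|\int_{\{-|h|<d<0\}}|\nabla u|\dd x\le C|h|^{3/2}N^{1/2}.
\]
Therefore $\int_{A_h}u^2\dd x=\int_{\dO}u^2(h\cdot\n)_+\dd\Hone
+O(N|h|^{3/2})$. Add the same formula for $-h$.
\end{proof}

We now use \eqref{e:alg} to separate the cutoff from the direction of
the magnetization. This is needed only for Theorem \ref{t:4}.

\begin{lemma}\label{l:R}
For $\m\in H_\eps$ and $h\in\R^2$ let
\[
 R_\eps(\m,h):=\int_{\R^2}\eta_\eps(x)\,\eta_\eps(x+h)\,|\Delta_h\m(x)|^2\dd x .
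\]
Then
\begin{gather}
 \|\Delta_h(\eta_\eps\m)\|^2=\|\Delta_h\eta_\eps\|^2+R_\eps(\m,h),\label{e:split}\\
 0\le R_\eps(\m,h)\le C\min\{N|h|^{6/5},\,1\}.\label{e:Rbound}
\end{gather}
\end{lemma}

\begin{proof}
Since $|\m|=1$ wherever $\eta_\eps\ne0$, \eqref{e:split} follows from
\eqref{e:alg}. Together with \eqref{e:crude} it gives $R_\eps\le
C\min\{N|h|^2/\eps,1\}$. This proves \eqref{e:Rbound} unless
$\eps^{5/4}\le|h|\le1$.

In that range we compare $\m$ with $\mt$. Let $\boldsymbol w:=\m-\mt$,
which vanishes in $\Om$. As $\eta$ is non-increasing, for a.e.\
$\sigma$ and $0<t<\eps$ we have
\[
 (\eta_\eps|\boldsymbol w|)(\sigma+t\n)
 =\eta(t/\eps)\,|\m(\sigma+t\n)-\m(\sigma-t\n)|
 \le\int_{-t}^{t}(\eta_\eps|\nabla\m|)(\sigma+s\n)\dd s .
\]
Integration over the layer gives
\[
 \int_{\R^2}\eta_\eps|\boldsymbol w|\dd x
 \le C\eps\int_{\{|d|<\eps\}}\eta_\eps|\nabla\m|\dd x\le C\eps^{3/2}N^{1/2}.
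\]
Because $|\boldsymbol w|\le2$, we have $|\Delta_h\m(x)|^2\le
3|\Delta_h\mt(x)|^2+6|\boldsymbol w(x)|+6|\boldsymbol w(x+h)|$. With
\eqref{e:refl} we obtain $R_\eps\le CN(|h|^2+\eps^{3/2})\le
CN|h|^{6/5}$.
\end{proof}

The last two lemmas are routine. The first collects the properties of
the local energy.

\begin{lemma}\label{l:loc}
\begin{enumerate}[\rm(a)]
\item $\cE_\eps(\m)\ge\frac12N_\eps(\m)-C$ for all $\m\in H_\eps$.
\item If $\eps\to0$ and $\m^\eps\in H_\eps$ with $N_\eps(\m^\eps)$
 bounded, then a subsequence converges to some $\m\in H_0$ strongly in
 $L^2(\R^2)$, weakly in $H^1(\Om)$ and strongly in $L^2(\dO)$. Along
 it, $\liminf\cE_\eps(\m^\eps)\ge\cE_0(\m)$.
\item Let $\m\in H_0$, let $\m'\in H^1(\Om_{\beps};\Sp^2)$ be any
 extension of $\m|_\Om$, and put $\m^\eps:=\chi_{\Om_\eps}\m'\in
 H_\eps$. Then $N_\eps(\m^\eps)$ is bounded, $\m^\eps\to\m$ in
 $L^2(\R^2)$, and $\cE_\eps(\m^\eps)\to\cE_0(\m)$.
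\end{enumerate}
\end{lemma}

\begin{proof}
The Dzyaloshinskii--Moriya density is bounded by
$C\eta_\eps|\nabla\m|$. Its integral is therefore $O(N^{1/2})$ over
$\Om_\eps$, which gives (a), and $O(\eps^{1/2}N^{1/2})$ over
$\Om_\eps\setminus\Om$. In (b), the sequence is bounded in $H^1(\Om)$
and tends to zero in $L^2(\R^2\setminus\Om)$. The convergences follow
from the compactness of the embeddings of $H^1(\Om)$ into $L^2(\Om)$
and $L^2(\dO)$. In $\Om$, the exchange term is weakly lower
semicontinuous, and the Dzyaloshinskii--Moriya term converges as a
product of a strongly and a weakly convergent factor. The exchange term
in the layer is nonnegative, so (b) follows. Part (c) holds because the
area of $\Om_\eps\setminus\Om$ tends to zero.
\end{proof}

The second is a known fact about integer-valued functions \cite{Br},
whose short proof we include.

\begin{lemma}\label{l:const}
If $\m\in H_0$ and $\mpr=0$ on $\dO$, then $\m\in H_0^\pm$.
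\end{lemma}

\begin{proof}
As a function of arc length, the trace $g$ of $\mpa$ is a periodic
$H^{1/2}$ function with values $\pm1$. With norms taken over one
period,
\[
 \int_0^1\frac{\|\Delta_tg\|_{L^1}}{t^2}\dd t
 =\frac12\int_0^1\frac{\|\Delta_tg\|_{L^2}^2}{t^2}\dd t<\infty .
\]
Hence $\Delta_tg/t\to0$ in $L^1$ along some sequence $t\to0$. Thus
$g'=0$ as a distribution, and $g$ is constant.
\end{proof}

\section{Analysis of the magnetostatic energy}\label{s:stray}

For $\m\in H_\eps$, define the stray field energy relative to the
uniform state,
\[
 \cS_\eps(\m):=\cV(\eta_\eps\mpr)-\tV(\eta_\eps\mpa)+D_\eps ,
\]
and its counterpart on the boundary,
\[
 \cB^+(\m):=\cB(\m)+\Hone(\dO)
 =\int_{\dO}\big((\mpr\cdot\n)^2+|\mpr|^2\big)\dd\Hone\ge0 .
\]
The first proposition identifies the logarithmic term.

\begin{proposition}\label{p:1}
For all $0<\eps<\beps$ and $\m\in H_\eps$,
\begin{align}
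 \cV(\eta_\eps\mpr)-\tV(\eta_\eps\mpa)&=2|\ln\eps|\,\cB(\m)+O(N),\label{e:log}\\
 \cS_\eps(\m)&=2|\ln\eps|\,\cB^+(\m)+O(N).\label{e:logS}
\end{align}
\end{proposition}

\begin{proof}
We use \eqref{e:rep} with $\vv=\eta_\eps\m$. By \eqref{e:crude}, the
regions $|h|<\eps$ and $|h|>\beps$ contribute $O(N)$. For
$\eps\le|h|\le\beps$, Lemma \ref{l:edge} with $\boldsymbol
a=(\omega,0)$ and with $\boldsymbol a=\ee_1,\ee_2,\ee_3$ shows that the
numerator in \eqref{e:rep} equals
\[
 |h|\int_{\dO}\big(3(\mpr\cdot\omega)^2-1\big)|\omega\cdot\n|\dd\Hone
 +O\big(N(|h|^{3/2}+\eps)\big).
\]
The error contributes $O(N)$, since
$\int_\eps^{\beps}(r^{3/2}+\eps)r^{-2}\dd r\le C$. In the main term,
the radial integral is $\frac12\ln(\beps/\eps)=\frac12|\ln\eps|+O(1)$.
For the angular integral, write $\omega=\n\cos\theta+\boldsymbol\tau\sin\theta$
with $\boldsymbol\tau$ the unit tangent. Over a period, the functions
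$|\cos\theta|$, $|\cos\theta|^3$, $\sin^2\theta\,|\cos\theta|$ and
$\sin\theta\cos\theta\,|\cos\theta|$ have integrals $4$, $\frac83$,
$\frac43$ and $0$. As $|\m|=1$ on $\dO$,
\[
 \int_0^{2\pi}\big(3(\mpr\cdot\omega)^2-1\big)|\omega\cdot\n|\dd\theta
 =8(\mpr\cdot\n)^2+4(\mpr\cdot\boldsymbol\tau)^2-4
 =4\big((\mpr\cdot\n)^2-\mpa^2\big).
\]
This proves \eqref{e:log}. The special case $\m=\chi_{\Om_\eps}\ee_3$
reads $D_\eps=2|\ln\eps|\,\Hone(\dO)+O(1)$, and \eqref{e:logS} follows.
\end{proof}

The second proposition describes $\cS_\eps$ at order one.

\begin{proposition}\label{p:2}
\begin{enumerate}[\rm(a)]
\item $\cS_\eps(\m)\ge-CN^{5/6}$ for all $0<\eps<\beps$ and $\m\in
 H_\eps$.
\item Let $\m\in H_0^\pm$. If $\m^\eps\in H_\eps$, $\m^\eps\to\m$ in
 $L^2(\R^2)$ and $N_\eps(\m^\eps)$ is bounded, then
 $\liminf\cS_\eps(\m^\eps)\ge\cS_0(\m)$.
\item Let $\m\in H_0^\pm$ have trace $s\ee_3$, where $s=\pm1$, and put
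 $\m^\eps:=\m+s\chi_{\Om_\eps\setminus\Om}\,\ee_3$. Then
 $\cS_\eps(\m^\eps)\to\cS_0(\m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\sc Step 1. Cancellation of the edge energy.} Lemma \ref{l:rep} and
\eqref{e:split} give the exact formula
\begin{equation}\label{e:key}
 \cS_\eps(\m)=\int_{\R^2}
 \frac{3\|\omega\cdot\Delta_h(\eta_\eps\mpr)\|^2-R_\eps(\m,h)}{2|h|^3}\dd h .
\end{equation}
The first term in the numerator is nonnegative. By \eqref{e:Rbound},
splitting the integral at $|h|=N^{-5/6}$, we have
\begin{equation}\label{e:dom}
 \int_{\R^2}\frac{R_\eps(\m,h)}{|h|^3}\dd h
 \le C\int_{\R^2}\frac{\min\{N|h|^{6/5},1\}}{|h|^3}\dd h\le CN^{5/6}.
\end{equation}
This proves (a).

\smallskip
{\sc Step 2. Passage to the limit.} Let $\m^\eps$ be as in (b). The
functions $\m^\eps$ and $\eta_\eps$ are bounded by $1$, are supported
in a fixed bounded set, and converge in $L^2$ to $\m$ and $\chi_\Om$.
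So both terms in the numerator of \eqref{e:key} converge for every
$h\ne0$. We apply Fatou's lemma to the first term. To the second we
apply dominated convergence, with the majorant in \eqref{e:dom} and
$\sup N_\eps(\m^\eps)$ in place of $N$. The result is
$\liminf\cS_\eps(\m^\eps)\ge I(\m)$, where
\begin{equation}\label{e:I}
 I(\m):=\frac32\int_{\R^2}\frac{\|\omega\cdot\Delta_h\mpr\|^2}{|h|^3}\dd h
 -\frac12\int_\Om\!\int_\Om\frac{|\m(x)-\m(y)|^2}{|x-y|^3}\dd x\dd y .
\end{equation}
The family in (c) satisfies the hypotheses of (b) by Lemma
\ref{l:loc}(c). For this family $\eta_\eps\mpr^\eps=\mpr$, so the first
term does not depend on $\eps$, and $\cS_\eps(\m^\eps)\to I(\m)$. It
remains to show that $I(\m)=\cS_0(\m)$, which we do by computing the
same limit in a second way.

\smallskip
{\sc Step 3. Identification of the limit.} Let $\m^\eps$ be as in (c).
Both $\mpr$ and $\phi:=\mpa-s\chi_\Om$ have zero trace on $\dO$ and
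vanish outside $\Om$, so they belong to $H^1(\R^2)$. Since
$\eta_\eps\mpa^\eps=\phi+s\eta_\eps$, expanding the quadratic form
$\tV$ gives
\[
 \cS_\eps(\m^\eps)=\cV(\mpr)-\tV(\phi)+2\int_\Om\bb_\eps\cdot\nabla\mpa\dd x,
 \qquad
 \bb_\eps(x):=-s\int_{\R^2}\frac{\nabla\eta_\eps(y)}{|x-y|}\dd y .
\]
Here $\cV(\mpr)-\tV(\phi)$ is the double integral in \eqref{e:S0}. For
each $x\in\Om$, normal coordinates and $\int_0^1\eta'\dd t=-1$ show
that
\[
 \bb_\eps(x)=-s\int_0^1\eta'(t)\int_{\dO}
 \frac{(1+\eps t\kappa(\sigma))\,\n(\sigma)}{|x-\sigma-\eps t\n(\sigma)|}
 \dd\Hone(\sigma)\dd t\ \longrightarrow\ \bb(x).
\]
In the plane, convolution with $1/|x|$ is the Fourier multiplier
$2\pi/|k|$. By Plancherel's theorem,
$\|\bb_\eps\|=2\pi\|\eta_\eps\|\le C$. A bounded sequence in $L^2(\Om)$
that converges pointwise converges weakly to the same limit. Hence
$\bb\in L^2(\Om;\R^2)$ and $\cS_\eps(\m^\eps)\to\cS_0(\m)$.
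\end{proof}

\section{Proof of \texorpdfstring{$\Gamma$}{Gamma}-convergence}\label{s:gamma}

To prove statements i and ii, it is enough to take a sequence with
$\cF_\eps(\m^\eps)$ bounded above and find a subsequence that converges
as in i and satisfies the inequality in ii. Indeed, ii then follows by
first passing to a subsequence that realizes the $\liminf$. Below we
write $N=N_\eps(\m^\eps)$.

\begin{proof}[Proof of Theorems \ref{t:1} and \ref{t:2}]
Let $\gamma_\eps\to\gamma\in[0,\infty)$. By \eqref{e:G} and
\eqref{e:log}, for any $\m^\eps\in H_\eps$,
\begin{equation}\label{e:exp}
 \cG_\eps(\m^\eps)=\cE_\eps(\m^\eps)+\gamma_\eps\cB(\m^\eps)+o(1)\,N ,
\end{equation}
where $o(1)$ stands for a quantity bounded by
$C|\gamma_\eps|/|\ln\eps|$.

Suppose that $\cG_\eps(\m^\eps)$ is bounded above. Since
$|\cB|\le\Hone(\dO)$, Lemma \ref{l:loc}(a) shows that $N$ is bounded.
Lemma \ref{l:loc}(b) provides a convergent subsequence with limit
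$\m\in H_0$. The traces converge in $L^2(\dO)$, so
$\cB(\m^\eps)\to\cB(\m)$ and
$\liminf\cG_\eps(\m^\eps)\ge\cE_0(\m)+\gamma\cB(\m)$.

Given $\m\in H_0$, take $\m^\eps:=\chi_{\Om_\eps}\mt$, with $\mt$ the
extension by reflection. Then $\cB(\m^\eps)=\cB(\m)$, and statement iii
follows from \eqref{e:exp} and Lemma \ref{l:loc}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Since $\gamma_\eps/|\ln\eps|\to0$, \eqref{e:exp} still holds, and
\[
 \cG_\eps(\m^\eps)+\gamma_\eps\Hone(\dO)
 =\cE_\eps(\m^\eps)+\gamma_\eps\cB^+(\m^\eps)+o(1)\,N .
\]
Suppose that the left-hand side is bounded above. By Lemma
\ref{l:loc}(a) and $\cB^+\ge0$, both $N$ and
$\gamma_\eps\cB^+(\m^\eps)$ are bounded. The limit $\m$ given by Lemma
\ref{l:loc}(b) therefore satisfies $\cB^+(\m)=0$, and $\m\in H_0^\pm$
by Lemma \ref{l:const}. Dropping the term $\gamma_\eps\cB^+(\m^\eps)$
gives the lower bound.

Given $\m\in H_0^\pm$, take the family of Proposition \ref{p:2}(c). It
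has $\cB^+(\m^\eps)=0$, so statement iii follows from Lemma
\ref{l:loc}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:4}]
In this regime, by Lemma \ref{l:loc}(a) and Proposition \ref{p:2}(a),
\[
 \cG_\eps(\m^\eps)+\frac\nu2D_\eps=\cE_\eps(\m^\eps)+\frac\nu2\cS_\eps(\m^\eps)
 \ge\frac12N-CN^{5/6}-C .
\]
Suppose that the left-hand side is bounded above. Then $N$ is bounded,
and $\cS_\eps(\m^\eps)$ is bounded above. By \eqref{e:logS},
$\cB^+(\m^\eps)\to0$. As before, Lemmas \ref{l:loc}(b) and
\ref{l:const} provide a subsequence converging to some $\m\in H_0^\pm$.
The lower bound is the sum of those in Lemma \ref{l:loc}(b) and
Proposition \ref{p:2}(b). Statement iii follows from Lemma
\ref{l:loc}(c) and Proposition \ref{p:2}(c).
\end{proof}

\begin{remark}
The proof of Proposition \ref{p:2} also shows that $\cS_0$ coincides on
$H_0^\pm$ with the functional $I$ in \eqref{e:I}. This expression for
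the nonlocal part of the limit energy contains neither derivatives of
$\m$ nor the singular field $\bb$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Br} H.~Brezis, \emph{How to recognize constant functions.
Connections with Sobolev spaces}, Russian Math. Surveys 57 (2002),
693--708.

\bibitem{Ca} G.~Carbou, \emph{Thin layers in micromagnetism}, Math.
Models Methods Appl. Sci. 11 (2001), 1529--1546.

\bibitem{DMS} G.~Di Fratta, C.~B. Muratov and V.~V. Slastikov,
\emph{Reduced energies for thin ferromagnetic films with perpendicular
anisotropy}, arXiv:2306.07634.

\bibitem{FRC} A.~Fert, N.~Reyren and V.~Cros, \emph{Magnetic skyrmions:
advances in physics and potential applications}, Nat. Rev. Mater. 2
(2017), 17031.

\bibitem{FJ} A.~Figalli and D.~Jerison, \emph{How to recognize
convexity of a set from its marginals}, J. Funct. Anal. 266 (2014),
1685--1701.

\bibitem{FLS} R.~L. Frank, E.~H. Lieb and R.~Seiringer,
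\emph{Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger
operators}, J. Amer. Math. Soc. 21 (2008), 925--950.

\bibitem{Ga} B.~Galerne, \emph{Computation of the perimeter of
measurable sets via their covariogram. Applications to random sets},
Image Anal. Stereol. 30 (2011), 39--51.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GJ} G.~Gioia and R.~D. James, \emph{Micromagnetics of very
thin films}, Proc. R. Soc. Lond. A 453 (1997), 213--223.

\bibitem{He} F.~Hern\'andez, \emph{Properties of a Hilbertian norm for
perimeter}, arXiv:1709.08262.

\bibitem{KMN} H.~Kn\"upfer, C.~B. Muratov and F.~Nolte, \emph{Magnetic
domains in thin ferromagnetic films with strong perpendicular
anisotropy}, Arch. Ration. Mech. Anal. 232 (2019), 727--761.

\bibitem{KSh} H.~Kn\"upfer and W.~Shi, \emph{Second order expansion for
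the nonlocal perimeter functional}, arXiv:2110.12378.

\bibitem{KS} R.~V. Kohn and V.~V. Slastikov, \emph{Another thin-film
limit of micromagnetics}, Arch. Ration. Mech. Anal. 178 (2005),
227--245.

\bibitem{LM} L.~Lassoued and P.~Mironescu, \emph{Ginzburg--Landau type
energy with discontinuous constraint}, J. Anal. Math. 77 (1999), 1--26.

\bibitem{MMSS} A.~Monteil, C.~B. Muratov, T.~M. Simon and V.~V.
Slastikov, \emph{Magnetic skyrmions under confinement},
arXiv:2208.00058.

\bibitem{Mu} C.~B. Muratov, \emph{A universal thin film model for
Ginzburg--Landau energy with dipolar interaction}, arXiv:1702.01986.

\bibitem{NT} N.~Nagaosa and Y.~Tokura, \emph{Topological properties and
dynamics of magnetic skyrmions}, Nat. Nanotechnol. 8 (2013), 899--911.

\bibitem{Po} A.~Poliakovsky, \emph{Asymptotic behavior of the
$W^{1/q,q}$-norm of mollified $BV$ functions and applications to
singular perturbation problems}, arXiv:1812.06358.

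\bibitem{RT} S.~Rohart and A.~Thiaville, \emph{Skyrmion confinement in
ultrathin film nanostructures in the presence of Dzyaloshinskii--Moriya
interaction}, Phys. Rev. B 88 (2013), 184422.

\end{thebibliography}

\end{document}
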